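# A gain-free characterization of integral input-to-state stability for time-varying systems of infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a wide class of nonlinear time-varying systems, integral input-to-state stability (iISS) is shown to be equivalent to two properties: global uniform asymptotic stability under zero input (0-GUAS), and uniform boundedness of the state under bounded inputs that vanish outside a set of small measure. The second property replaces the bounded-energy hypothesis (UBEBS) in a theorem of Mancilla-Aguilar, Rojas-Ruiz and Haimovich. It involves no gain function and no unbounded inputs, and the gain is constructed in the proof. The result applies to time-delay systems and to semilinear systems on Banach spaces with arbitrary $L^\infty$-admissible input operators. For both classes, input-to-state stability implies iISS, and iISS is equivalent to the existence of a coercive Lyapunov function that is Lipschitz on bounded sets. When the input energy is prescribed, the continuity assumption of the earlier theorem is replaced by a necessary and sufficient condition. Nonuniform criteria are also obtained for ordinary differential equations and for input-affine delay equations.

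## 1. Introduction

Since its introduction by Sontag [16], integral input-to-state stability (iISS) has been characterized in several ways for time-invariant ordinary differential equations (ODEs). It is equivalent to the existence of a Lyapunov function [2]. It is also equivalent to zero-input global asymptotic stability combined with the uniformly bounded-energy input/bounded state (UBEBS) property, and to its own semiglobal version [3]. In [1], UBEBS is weakened to the requirement that $\liminf_{t\to\infty}|x(t)|<\infty$ for every input of finite energy.

The superposition
$$\text{iISS}\iff\text{0-GUAS}\ \wedge\ \text{UBEBS}\tag{1.1}$$
was extended to time-varying and switched ODEs in [8] and to time-invariant delay systems in [6]. Its most general form known to us is due to Mancilla-Aguilar, Rojas-Ruiz and Haimovich [12]. They prove it for abstract time-varying systems whose trajectories are continuous in the input, at the zero input, with respect to a given energy. They also name three further problems: semilinear systems with unbounded input operators, conditions under which input-to-state stability (ISS) implies iISS, and extensions of the asymptotic criteria of [1].

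Recently, Arora, Preußler and Schwenninger [4] proved that ISS and iISS coincide for *linear* systems with unbounded input operators, and Bachmann and Mironchenko [5] proved a general converse Lyapunov theorem for *ISS*. For iISS in infinite dimension, the converse theorems that we know of concern delay systems (see [6, 7]) and bilinear systems on Hilbert spaces [14].

All the criteria for nonlinear systems listed above presuppose a gain. One has to find a function $\kappa$ such that $\int\kappa(|u|)$ controls the state, and only then do they apply. This paper shows that no gain is needed. Call the measure of $\{t:u(t)\ne0\}$ the *duration* of $u$. The main result, Theorem 3.1, is
$$\text{iISS}\iff\text{0-GUAS}\ \wedge\ \text{UBDBS},\tag{1.2}$$
where UBDBS asks for uniformly bounded states under bounded inputs of short duration. The regularity assumption behind (1.2) also concerns bounded inputs only. UBDBS follows at once from UBEBS with any gain, and also from ISS. To our knowledge, (1.2) is new even for time-invariant ODEs. Four further results accompany it.

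- For a prescribed energy, iISS is characterized without any continuity assumption (Theorem 3.2). This contains the main theorem of [12].
- A converse Lyapunov theorem holds for iISS and preserves the gain (Theorem 3.3).
- ISS implies iISS for time-varying semilinear systems with $L^\infty$-admissible input operators (Theorem 5.2). This extends the linear theorem of [4], whose admissibility result is used in the proof.
- The criterion of [1] is sharpened for ODEs, and a version of it is proved for input-affine delay systems (Theorem 4.3). It fails for time-varying systems (Example 4.4).

Section 2 contains the definitions and the problem, and Section 3 the abstract results. Sections 4 and 5 treat time-delay and semilinear systems, and Section 6 concludes. Auxiliary proofs are in the appendices.

**Notation.** The norm of a vector in any normed space is written $|\cdot|$, and $B_r$ is the closed ball of radius $r$ about the origin of the state space. The classes $\mathcal K_\infty$ and $\mathcal{KL}$ are the usual ones, $s_+=\max\{s,0\}$, and $\operatorname{meas}$ is Lebesgue measure. For a set $J\subset\mathbb R_{\ge0}$, the function $u_J$ equals $u$ on $J$ and $0$ elsewhere.

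## 2. Preliminaries

### 2.1. Systems with inputs

We use the forward complete case of the framework of [12].

**Definition 2.1.** A *system* is a triple $\Sigma=(\mathcal X,\mathcal U,\phi)$. Here $\mathcal X$ is a normed space, and $\mathcal U$ is a set of functions from $\mathbb R_{\ge0}$ to a vector space $\mathsf U$. The set $\mathcal U$ contains the zero input $\mathbf 0$ and is closed under the concatenations $u\sharp_tv=u_{[0,t]}+v_{(t,\infty)}$. The value $\phi(t,s,x,u)\in\mathcal X$ is defined for all $t\ge s\ge0$, $x\in\mathcal X$ and $u\in\mathcal U$, and satisfies:

- *Identity:* $\phi(s,s,x,u)=x$.
- *Causality:* $\phi(t,s,x,u)$ depends on $u$ only through its values on $(s,t]$.
- *Semigroup:* $\phi(t,\sigma,\phi(\sigma,s,x,u),u)=\phi(t,s,x,u)$ for $s\le\sigma\le t$.

We write $x(t)=\phi(t,t_0,x_0,u)$ when the data are clear. Trajectories need not be continuous.

The system has *measurable inputs* if $\mathsf U$ is normed, $|u(\cdot)|$ is measurable and locally essentially bounded for each $u\in\mathcal U$, and $u_J\in\mathcal U$ whenever $u\in\mathcal U$ and $J$ is measurable.

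### 2.2. Stability properties

An *energy* is a map $\|\cdot\|:\mathcal U\to[0,\infty]$ such that $\|\mathbf 0\|=0$, each $\|u_{(s,t]}\|$ is finite and at most $\|u\|$, and
$$\|u_{(t_1,t_3]}\|\ge\|u_{(t_1,t_2]}\|+\|u_{(t_2,t_3]}\|\qquad(t_1<t_2<t_3).\tag{2.1}$$
Every admissible functional with property (E) in the sense of [12] is an energy. For measurable inputs the standard examples are $\|u\|_\kappa=\int_0^\infty\kappa(|u(s)|)\,ds$ with $\kappa\in\mathcal K_\infty$.

**Definition 2.2.** Let $\|\cdot\|$ be an energy. The following estimates are required for all $t\ge t_0\ge0$, $x_0\in\mathcal X$ and $u\in\mathcal U$. The system is

- *0-GUAS* if $|\phi(t,t_0,x_0,\mathbf 0)|\le\beta(|x_0|,t-t_0)$ for some $\beta\in\mathcal{KL}$;
- *$\|\cdot\|$-iISS* if $|x(t)|\le\beta(|x_0|,t-t_0)+\rho(\|u\|)$ for some $\beta\in\mathcal{KL}$ and $\rho\in\mathcal K_\infty$;
- *$\|\cdot\|$-UBEBS* if $|x(t)|\le c+\alpha(|x_0|)+\rho(\|u\|)$ for some $c\ge0$ and $\alpha,\rho\in\mathcal K_\infty$.

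UBEBS is equivalent to the finiteness, for every $r$, of
$$a(r)=\sup\{|\phi(t,t_0,x_0,u)|:\ t\ge t_0\ge0,\ |x_0|\le r,\ \|u\|\le r\}.\tag{2.2}$$
When the energy is $\|\cdot\|_\kappa$, we call $\kappa$ the *gain*. Without a prefix, iISS means iISS with some gain. Putting the essential supremum $\|u\|_\infty$ in place of $\|u\|$ in the last two items defines *ISS* and the *uniform bounded-input/bounded-state* (UBIBS) property.

For measurable inputs, let $\operatorname{dur}(u)=\operatorname{meas}\{t:u(t)\ne0\}$ and
$$b(r,M,m)=\sup\{|\phi(t,t_0,x_0,u)|:\ t\ge t_0\ge0,\ |x_0|\le r,\ \|u\|_\infty\le M,\ \operatorname{dur}(u)\le m\}.$$

**Definition 2.3.** A system with measurable inputs is *uniformly bounded-duration input/bounded state* (UBDBS) if for every $M>0$ there exists $m>0$ such that $b(r,M,m)<\infty$ for all $r>0$.

**Definition 2.4.** Let $\Sigma$ have measurable inputs and continuous trajectories. A function $V:\mathbb R_{\ge0}\times\mathcal X\to\mathbb R_{\ge0}$ is an *iISS-Lyapunov function with gain $\kappa$* if $\psi_1(|x|)\le V(t,x)\le\psi_2(|x|)$ for some $\psi_1,\psi_2\in\mathcal K_\infty$ and, along all trajectories,
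$$V(t,x(t))-V(t_0,x_0)\le\int_{t_0}^t\big[\kappa(|u(s)|)-\varrho(|x(s)|)\big]\,ds,\tag{2.3}$$
where $\varrho$ is continuous and positive definite.

When a differential equation is said to have one of these properties, forward completeness is part of the statement. The exception is 0-GUAS, which concerns only the zero input.

### 2.3. Problem statement

In [12], the equivalence (1.1) is proved for a fixed energy under the following condition.

**(Z)** For all $r,T,\varepsilon>0$ there is $\delta>0$ with this property. If $\|u\|\le\delta$, $t^*\le t_0+T$, and both $\phi(\cdot,t_0,x_0,u)$ and $\phi(\cdot,t_0,x_0,\mathbf 0)$ remain in $B_r$ on $[t_0,t^*]$, then they differ by at most $\varepsilon$ there.

Under (Z) alone, UBEBS cannot be replaced by UBDBS, or even by ISS.

**Example 2.5.** Consider the scalar equation
$$\dot x=-x+\min\{|u|,1\}\,x^2h(t,x)+(|u|-|x|)_+,$$
where $h(t,0)=0$ and, for $x\neq0$,
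$$h(t,x)=\min\{1,(1+t)\operatorname{dist}(\xi,\mathbb Z)\},\qquad\xi=\ln|x|+t/2.$$
The right-hand side is locally Lipschitz in $x$. On $B_r$ it differs from $-x$ by at most $(r^2+1)|u|$, so (Z) holds for the $L^1$ norm.

*The system is ISS.* Let $M=\|u\|_\infty$. While $x<0$, we have $\frac d{dt}|x|\le-|x|$. While $x>M$, we have $\dot\xi\le-\frac12+x(1+t)\operatorname{dist}(\xi,\mathbb Z)$. This is negative near the integers, so $\xi$ cannot cross an integer upwards and cannot increase by more than $1$. Hence
$$|x(t)|\le e\max\{|x_0|e^{-(t-t_0)/2},M\}.$$

*The system is not UBEBS for any gain $\kappa$.* Fix $R>2$ and $t_0>1$, put $d=1/(1+t_0)$, and start at $x(t_0)=2$. Until $x$ reaches $R$, apply $u=3R$ when $\xi\in\mathbb Z+[-d,d)$ and $u=1$ otherwise. Afterwards apply $u=0$.

In the first mode $\dot x\ge3R-2x\ge x$, and in the second $\dot x=x^2-x\ge x$. Thus $\dot\xi\ge3/2$, the input is piecewise constant, and $x$ reaches $R$ within time $\ln R$. The first mode occurs at most $2\ln R+2$ times, each lasting at most $2d$. The second lasts at most $\int_2^\infty dx/(x^2-x)=\ln2$ in total. Therefore
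$$\|u\|_\kappa\le\kappa(1)\ln2+2d(2\ln R+2)\kappa(3R),$$
which is at most $\kappa(1)$ for large $t_0$. Since $R$ is arbitrary, UBEBS fails.

In this example, very short pulses have little effect on the unforced motion but a large effect on forced motions. This has to be excluded, and the problem becomes the following.

*Under a regularity condition that involves only bounded inputs, characterize iISS without reference to a gain.*

## 3. Main result: a gain-free characterization of iISS

The regularity condition says that erasing a small part of a bounded input cannot reduce the norm of the state by much.

**Assumption 1.** For all $r,M,T,\varepsilon>0$ there is $\delta>0$ with this property. Let $t_0\ge0$, $x_0\in\mathcal X$, $\|u\|_\infty\le M$, and $v=u_J$ with $J$ measurable and
$$\int_{t_0}^{t_0+T}|u(s)-v(s)|\,ds\le\delta.$$
If $x=\phi(\cdot,t_0,x_0,u)$ and $z=\phi(\cdot,t_0,x_0,v)$ remain in $B_r$ on $[t_0,t_0+T]$, then
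$$|x(t)|\le|z(t)|+\varepsilon\qquad\forall t\in[t_0,t_0+T].\tag{3.1}$$

Nothing is required about the dependence of $\delta$ on $M$. Sections 4 and 5 verify the assumption for delay and semilinear equations.

**Theorem 3.1.** *Let $\Sigma$ have measurable inputs and satisfy Assumption 1. The following are equivalent.*

*(a) $\Sigma$ is 0-GUAS and UBDBS.*

*(b) $\Sigma$ is iISS.*

*If the trajectories are continuous, these are also equivalent to*

*(c) $\Sigma$ has an iISS-Lyapunov function.*

Assumption 1 and (Z) are logically independent. Example 2.5 satisfies (Z), and by the theorem it violates Assumption 1. The equation $\dot x=-x+i\,\mathbf 1_{\{u\ne0\}}x$ on $\mathbb C$ satisfies Assumption 1 and violates (Z) for every gain.

The proof uses two theorems that need neither condition. The first identifies exactly what must be added to UBEBS when the energy is prescribed.

**Theorem 3.2.** *Let $\Sigma$ be any system and $\|\cdot\|$ any energy. The following are equivalent.*

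*(a) $\Sigma$ is $\|\cdot\|$-iISS.*

*(b) $\Sigma$ is $\|\cdot\|$-UBEBS and robustly 0-GUAS. The latter means that there is $\beta\in\mathcal{KL}$ such that, for all $r,T,\varepsilon>0$, some $\delta>0$ gives*
$$|x(t)|\le\beta(|x_0|,t-t_0)+\varepsilon\quad\text{whenever } |x_0|\le r,\ \|u\|\le\delta,\ 0\le t_0\le t\le t_0+T.\tag{3.2}$$

*(c) $\Sigma$ is $\|\cdot\|$-UBEBS and has the following two properties, uniformly in $t_0$.*

- *(S) For each $\varepsilon>0$ there is $\delta>0$ such that $|x_0|\le\delta$ and $\|u\|\le\delta$ imply $|x(t)|\le\varepsilon$ for all $t\ge t_0$.*
- *(A) For all $r,\varepsilon>0$ there are $T,\delta>0$ such that $|x_0|\le r$ and $\|u\|\le\delta$ imply $|x(t)|\le\varepsilon$ for some $t\in[t_0,t_0+T]$.*

This contains the main theorem of [12]. Indeed, under UBEBS the two trajectories in (Z) stay in a fixed ball when $|x_0|\le r$ and $\|u\|\le1$, so (Z) and 0-GUAS give (3.2). The proof, in Appendix A, follows the pigeonhole argument of [12]. Property (A) is a small-input form of the uniform limit property of [15].

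**Theorem 3.3.** *A system with measurable inputs and continuous trajectories is iISS with gain $\kappa$ if and only if it has an iISS-Lyapunov function $V$ with gain $\kappa$. Suppose in addition that*

**(L)** *for every $k\in\mathbb N$, the maps $\phi(t,t_0,\cdot,u)$ with $0\le t-t_0\le k$ and $\|u\|_\kappa\le k$ have a common Lipschitz constant on $B_k$.*

*Then $V$ can be chosen Lipschitz in $x$ on bounded sets, uniformly in $t$.*

The proof is in Appendix B. For time-invariant systems, the function constructed there does not depend on $t$.

We also need two lemmas, proved in Appendix C.

**Lemma 3.4.** *If $\Sigma$ is UBDBS, then $b(r,M,m)<\infty$ for all $r,M,m$. If Assumption 1 also holds, then it remains true when the requirement that $x$ and $z$ stay in $B_r$ is replaced by $|x_0|\le r$.*

We denote by $\delta(r,M,T,\varepsilon)\in(0,1]$ a constant for which this stronger form of Assumption 1 holds.

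**Lemma 3.5.** *Let $\Sigma$ be 0-GUAS and UBDBS and satisfy Assumption 1. For each $k\in\mathbb N$ there is $T_k$ such that, whenever $t_0\ge0$, $|x_0|\le k$, $\|v\|_\infty\le k$ and $\operatorname{dur}(v)\le k^2$,*
$$|\phi(t_1,t_0,x_0,v)|\le\tfrac12\quad\text{for some }t_1\in[t_0+1,t_0+T_k].$$

The proof of Theorem 3.1 compares an input of finite energy with an input to which Lemma 3.5 applies. Cutting off large input values on a set whose measure is controlled by the energy is a device used for ODEs in [9]. Here the large values are erased one layer at a time, so that no growth estimate is needed. The small values are erased as well, which makes the duration finite.

**Proof of Theorem 3.1.** The equivalence of (b) and (c) follows from Theorem 3.3. Since $\|u\|_\kappa\le\kappa(\|u\|_\infty)\operatorname{dur}(u)$ for bounded $u$, (b) implies (a). Assume (a), and let $\beta$ be given by 0-GUAS.

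*Step 1: the gain.* Enlarge the times of Lemma 3.5 so that $T_{k+1}\ge T_k\ge k$. Put
$$\delta_k=\delta(k,\,k+1,\,T_k,\,2^{-k-2}).$$
Choose $1>\eta_1>\eta_2>\dots>0$ with $\eta_kT_k\le\delta_k$, so that $\eta_k\to0$. By linear interpolation there is $\kappa\in\mathcal K_\infty$ with
$$\kappa(\eta_k)=\frac1k,\qquad\kappa(k)\ge\frac{k(k+1)}{\delta_k}\qquad(k\in\mathbb N).\tag{3.3}$$

*Step 2: comparison.* Let $|x_0|\le k$ and $\|u\|_\kappa\le k$. Define $v=u_{\{\eta_k<|u|\le k\}}$ and $z=\phi(\cdot,t_0,x_0,v)$. Chebyshev's inequality gives
$$\|v\|_\infty\le k,\qquad\operatorname{dur}(v)\le\frac{\|u\|_\kappa}{\kappa(\eta_k)}=k\|u\|_\kappa\le k^2.\tag{3.4}$$
We claim that
$$|x(t)|\le|z(t)|+3\cdot2^{-k-2}\qquad\forall t\in[t_0,t_0+T_k].\tag{3.5}$$

By causality, in proving (3.5) we may suppose that $u$ vanishes outside $(t_0,t_0+T_k]$. Then $\|u\|_\infty\le q$ for some integer $q>k$. Put $u^q=u$, and $u^j=u_{\{|u|\le j\}}$ for $k\le j<q$. For such $j$, the input $u^j$ is obtained by erasing part of $u^{j+1}$. Moreover $\|u^{j+1}\|_\infty\le j+1$, and by (3.3),
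$$\int_0^\infty|u^{j+1}-u^j|\,ds\le(j+1)\operatorname{meas}\{|u|>j\}\le\frac{(j+1)k}{\kappa(j)}\le\delta_j.$$
Since $|x_0|\le j$ and $T_k\le T_j$, the choice of $\delta_j$ gives
$$|\phi(t,t_0,x_0,u^{j+1})|\le|\phi(t,t_0,x_0,u^j)|+2^{-j-2}\qquad\forall t\in[t_0,t_0+T_k].$$
Similarly, $v$ is obtained by erasing part of $u^k$, and $\int|u^k-v|\,ds\le\eta_kT_k\le\delta_k$. Hence $|\phi(t,t_0,x_0,u^k)|\le|z(t)|+2^{-k-2}$ on the same interval. Adding these inequalities proves (3.5).

*Step 3: UBEBS.* Let $|x_0|\le k$ and $\|u\|_\kappa\le k$. By (3.4) and (3.5),
$$|x(t)|\le b(k,k,k^2)+\tfrac12\tag{3.6}$$
on $[t_0,t_0+T_k]$. By Lemma 3.5 and (3.5), there is $t_1\in[t_0+1,t_0+T_k]$ with $|x(t_1)|\le1\le k$. The argument can therefore be repeated from $(t_1,x(t_1))$ with the same $k$. Each repetition advances time by at least $1$, so (3.6) holds for all $t\ge t_0$. Its right-hand side is finite by Lemma 3.4. Thus $\Sigma$ is $\|\cdot\|_\kappa$-UBEBS.

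*Step 4: robust 0-GUAS.* Given $r,T,\varepsilon>0$, take $k\ge\max\{r,T\}$ with $2^{-k}\le\varepsilon$. Let $|x_0|\le r$ and $\|u\|_\kappa\le\delta_k/k^2$. By (3.4), $\int|v|\,ds\le k^2\|u\|_\kappa\le\delta_k$. Erasing all of $v$ gives
$$|z(t)|\le\beta(|x_0|,t-t_0)+2^{-k-2}\qquad\forall t\in[t_0,t_0+T_k].$$
Together with (3.5), this proves (3.2). By Theorem 3.2, $\Sigma$ is iISS with gain $\kappa$. ∎

**Corollary 3.6.** *Let $\Sigma$ have measurable inputs and satisfy Assumption 1. Each of the following implies iISS.*

1. *$\Sigma$ is ISS.*
2. *$\Sigma$ is 0-GUAS and UBIBS.*
3. *$\Sigma$ is 0-GUAS and, for every $M$, satisfies a UBEBS estimate for the inputs with $\|u\|_\infty\le M$. The gain and all other data of the estimate may depend on $M$.*

*Proof.* In each case $\Sigma$ is 0-GUAS and $b$ is finite. ∎

For time-invariant ODEs, these implications go back to [2, 3, 16].

## 4. Time-delay systems

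Let $\tau\ge0$, let $\mathcal X=C([-\tau,0],\mathbb R^n)$ carry the supremum norm, and let $\mathcal U=L^\infty_{\rm loc}(\mathbb R_{\ge0},\mathbb R^p)$. Consider
$$\dot x(t)=f(t,x_t,u(t)),\tag{4.1}$$
whose state is $x_t=x(t+\cdot)\in\mathcal X$. The case $\tau=0$ is that of ODEs. The next assumption is stated for $f:\mathbb R_{\ge0}\times\mathcal X\times\mathsf U\to\mathcal Y$ with $\mathcal Y$ a Banach space, because it is used again in Section 5. Here $\mathcal Y=\mathbb R^n$.

**Assumption 2.** The function $f$ is strongly measurable in $t$ and jointly continuous in its other arguments. For every $r>0$ there is $L(r)$ such that, for $t\ge0$ and $|\xi|,|\zeta|,|\mu|\le r$:

- (F1) $|f(t,\xi,\mu)|\le L(r)$;
- (F2) $|f(t,\xi,\mu)-f(t,\zeta,\mu)|\le L(r)|\xi-\zeta|$;
- (F3) $f(t,\xi,\mu)\to f(t,\xi,0)$ as $\mu\to0$, uniformly in $t\ge0$ and $\xi\in B_r$.

Under this assumption, (4.1) has unique maximal solutions. For delay systems, [12] requires (F2) only at $\mu=0$. Example 2.5 shows that this would not suffice for Theorem 4.2.

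**Lemma 4.1.** *Let Assumption 2 hold. If (4.1) is forward complete, it satisfies Assumption 1. If it is iISS, it is iISS with a gain for which (L) holds.*

The proof is in Appendix D. Theorems 3.1 and 3.3 and Corollary 3.6 now give the following.

**Theorem 4.2.** *Under Assumption 2, the following are equivalent for (4.1), and each is implied by ISS.*

*(a) The system is 0-GUAS and UBDBS.*

*(b) The system is iISS.*

*(c) The system has an iISS-Lyapunov function that is Lipschitz in the state on bounded sets, uniformly in $t$.*

For two time-invariant classes, the uniformity in UBDBS can be dropped as well. Call a solution *frequently bounded* if $\liminf_{t\to\infty}|x_t|<\infty$. Say that the system has *bounded reachability sets* (BRS) if it is forward complete and, for all $r,M,T$, the solutions with $|x_{t_0}|\le r$ and $\|u\|_\infty\le M$ have a common bound on $[t_0,t_0+T]$ that is independent of $t_0$.

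**Theorem 4.3.** *Let $f$ satisfy Assumption 2 and be independent of $t$.*

*(i) Let $\tau=0$. Then (4.1) is iISS if and only if it is forward complete and 0-GUAS, and every solution with a bounded input of finite duration is frequently bounded.*

*(ii) Let $f(\xi,\mu)=f_0(\xi)+G(\xi)\mu$, with any $\tau\ge0$. Then (4.1) is iISS if and only if it has BRS and is 0-GUAS, and every solution with an input in $L^1\cap L^\infty$ is frequently bounded.*

The proof is in Appendix E. The bounded-energy frequently-bounded-state criterion of [1] tests all inputs with $\|u\|_\kappa<\infty$ for some gain $\kappa$. Whatever the gain, these include the inputs tested in (i), so (i) sharpens that criterion. The extension of such solution-based criteria to delay systems is raised in [7, Section 8.6] and, for general systems, in [12].

The next example shows that neither Theorem 4.3 nor the criterion of [1] extends to time-varying systems.

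**Example 4.4.** For integers $1\le i\le j$, let $w(t)=2^{i+1}$ on the interval
$$I_{j,i}=[4^j+i-1,\ 4^j+i-1+2^{-i}),$$
and let $w=0$ elsewhere. The scalar equation
$$\dot x=-x+u\,x\min\{|x|,w(t)\}$$
satisfies Assumption 2 and is 0-GUAS. Its solutions obey
$$|x(t)|\le|x_0|\exp\Big(t_0-t+\int_{t_0}^t|u|w\,ds\Big).$$
The integral of $w$ over any unit interval is at most $4$, so the system has BRS. For $t\in[4^j,4^{j+1})$, the integral in the exponent is at most $\min\{2^{j+1}\|u\|_{L^1},\,j(j+1)\|u\|_\infty\}$. Hence $x(t)\to0$ for every input in $L^1\cup L^\infty$.

Now start at $x(4^j)=4$, and apply $u=1$ on $I_{j,1}\cup\dots\cup I_{j,j}$ and $u=0$ elsewhere. This input has duration less than $1$. If $x\ge2^{i+1}$ at the start of $I_{j,i}$, then $x$ is multiplied by $e^{2-1}=e>2$ during the following unit of time. By induction, $x(4^j+j)=4e^j$. So $b(4,1,1)=\infty$, and the system is not iISS.

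The example also shows that $m$ must be independent of $r$ in Definition 2.3. Given $r$ and $M$, BRS and Assumption 1 provide $m$ such that inputs with $\|u\|_\infty\le M$ and $\operatorname{dur}(u)\le m$ map $B_r$ into itself after one unit of time. For this $m$, BRS gives $b(r,M,m)<\infty$.

## 5. Semilinear systems

Let $\mathcal X$, $\mathcal Y$ and $\mathsf U$ be Banach spaces, and let $\mathcal U$ consist of the strongly measurable, locally essentially bounded inputs. Let $A$ generate a $C_0$-semigroup $S(\cdot)$ on $\mathcal X$, with extension $S_{-1}(\cdot)$ to the extrapolation space $\mathcal X_{-1}$. For $B\in\mathcal L(\mathcal Y,\mathcal X_{-1})$, consider
$$\dot x=Ax+Bf(t,x,u).\tag{5.1}$$
Its solutions are the continuous $\mathcal X$-valued functions that satisfy
$$x(t)=S(t-t_0)x_0+\int_{t_0}^tS_{-1}(t-s)Bf(s,x(s),u(s))\,ds.$$
We assume that $B$ is *$L^\infty$-admissible*. This means that $\Phi g=\int_0^1S_{-1}(1-s)Bg(s)\,ds$ defines a bounded operator from $L^\infty([0,1],\mathcal Y)$ to $\mathcal X$.

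The equations of [12] have $B=I$. Boundary control systems $\dot x=Ax+f_1(t,x,u)+B_2u$ are obtained with $\mathcal Y=\mathcal X\times\mathsf U$ and $B=(I,B_2)$.

### 5.1. General results

We use the following part of [4, Theorem 1.1]: *if $B$ is $L^\infty$-admissible, then there are a Young function $F$ and a constant $c$ such that*
$$|\Phi g|\le c\,\inf\Big\{\lambda>0:\int_0^1F(|g(s)|/\lambda)\,ds\le1\Big\}\qquad\forall g\in L^\infty([0,1],\mathcal Y).$$
Put $\omega(d)=c/F^{-1}(1/d)$. This function is nondecreasing, and $\omega(d)\to0$ as $d\to0$. After a translation and an extension by zero, we obtain
$$\Big|\int_s^tS_{-1}(t-\sigma)Bg(\sigma)\,d\sigma\Big|\le\omega(d)\|g\|_\infty\quad\text{if }0\le t-s\le1,\ \operatorname{dur}(g)\le d.\tag{5.2}$$
This is the only use of [4]. If $B$ is bounded, or $L^p$-admissible for some $p<\infty$, an estimate of the form (5.2) is immediate.

**Lemma 5.1.** *Under Assumption 2, (5.1) has unique maximal solutions, and bounded maximal solutions are global. Both conclusions of Lemma 4.1 hold for (5.1).*

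The proof is in Appendix D. As before, Theorems 3.1 and 3.3 and Corollary 3.6 apply.

**Theorem 5.2.** *Let $B$ be $L^\infty$-admissible and let Assumption 2 hold. The following are equivalent for (5.1), and each is implied by ISS.*

*(a) The system is 0-GUAS and UBDBS.*

*(b) The system is iISS.*

*(c) The system has an iISS-Lyapunov function that is Lipschitz in the state on bounded sets, uniformly in $t$.*

Assumption 2 follows from conditions (SL1)–(SL4) of [12]. Thus nothing more is required of $f$ than in that paper, although the inputs here are measurable rather than piecewise continuous.

### 5.2. Generalized bilinear systems

The following corollary illustrates how UBDBS is checked. The case $B=I$ is in [12], and time-invariant versions are in [4, 10, 14].

**Corollary 5.3.** *In the setting of Theorem 5.2, suppose that $|f(t,\xi,\mu)|\le(1+|\xi|)\gamma(|\mu|)$ for some $\gamma\in\mathcal K_\infty$. Then (5.1) is iISS if and only if it is 0-GUAS.*

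*Proof.* Necessity is clear. If the system is 0-GUAS, then $\|S(t)\|\le Ce^{-\lambda t}$ for some $C,\lambda>0$. Let $\|u\|_\infty\le M$ and $\operatorname{dur}(u)\le m$, and let $D$ be the maximum of $|x|$ on a compact interval of existence $[t_0,t]$. The function $f(\cdot,x,u)$ vanishes wherever $u$ does. Splitting the convolution into unit intervals and using (5.2) gives
$$D\le C|x_0|+\frac{C\,\omega(m)\gamma(M)}{1-e^{-\lambda}}\,(1+D).$$
Choose $m=m(M)$ so that the fraction is at most $1/2$. Then $D\le2C|x_0|+1$. Applying this bound on consecutive intervals of length $m$ proves forward completeness, and the bound itself is UBDBS. ∎

## 6. Conclusions

Under Assumption 1, whether a 0-GUAS system is iISS is decided by bounded inputs of short duration. Both the superposition (1.1) and the implication from ISS to iISS follow from this criterion, also for semilinear systems with unbounded input operators. The gain (3.3) is not claimed to be optimal; Theorems 3.2 and 3.3 are the results to use when the gain is prescribed. We have not decided whether Theorem 4.3(i) extends to time-invariant delay systems with BRS.

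## Appendix A. Proof of Theorem 3.2

That (a) implies (b) is immediate.

Assume (b). Property (A) follows from (3.2) with tolerance $\varepsilon/2$ and with $T$ such that $\beta(r,T)\le\varepsilon/2$. For (S), choose $r\in(0,\varepsilon]$ with $\beta(r,0)\le\varepsilon/2$, and $T>0$ with $\beta(r,T)\le r/2$. Let $\delta$ correspond to $(r,T,r/2)$ in (3.2). If $|x_0|\le r$ and $\|u\|\le\delta$, induction on $i$ gives $|x(t_0+iT)|\le r$, and $|x|\le\varepsilon$ on $[t_0+iT,t_0+(i+1)T]$. This proves (c).

Assume (c). The function $a$ in (2.2) is finite and nondecreasing, and $a(0^+)=0$ by (S). Choose $\alpha\in\mathcal K_\infty$ with $\alpha\ge a$, so that
$$|x(t)|\le\alpha(\max\{|x_0|,\|u\|\}).\tag{A.1}$$
Given $r,\varepsilon>0$, take $T$ and $\delta$ from (A) for the pair $(\alpha(r),\alpha^{-1}(\varepsilon))$. Fix an integer $N>r/\delta$, and put $t_i=t_0+iT$.

Let $|x_0|\le r$ and $\|u\|\le r$. By (2.1), $\|u_{(t_i,t_{i+1}]}\|\le\delta$ for some $i<N$. Since $|x(t_i)|\le\alpha(r)$, causality and (A) give a time in $[t_i,t_{i+1}]$ at which $|x|\le\alpha^{-1}(\varepsilon)$. Applying (A.1) from that time yields
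$$|x(t)|\le\varepsilon+\alpha(\|u\|)\qquad\forall t\ge t_0+NT.$$
If $|x_0|\le r<\|u\|$, the same bound follows directly from (A.1).

Let $g(r,s)$ be the supremum of $(|x(t)|-\alpha(\|u\|))_+$ over $t_0\ge0$, $t\ge t_0+s$, $|x_0|\le r$ and $\|u\|<\infty$. Then $g(r,s)\le\alpha(r)$, the function $g$ is nondecreasing in $r$, and it decreases to $0$ as $s\to\infty$. It is therefore dominated by the $\mathcal{KL}$ function
$$re^{-s}+\int_1^2\!\!\int_0^1g(\lambda r,(s-\sigma)_+)\,d\sigma\,d\lambda .$$
This proves (a) with $\rho=\alpha$. ∎

## Appendix B. Proof of Theorem 3.3

Suppose that $V$ exists. Then $\psi_1(|x(t)|)\le\psi_2(|x_0|)+\|u\|_\kappa$, which gives UBEBS and (S). If $|x_0|\le r$ and $\|u\|_\kappa\le1$, then $|x|\le R:=\psi_1^{-1}(\psi_2(r)+1)$. If also $|x|>\varepsilon$ on $[t_0,t_0+T]$, then (2.3) gives $T\min_{[\varepsilon,R]}\varrho\le\psi_2(r)+1$. This proves (A), and Theorem 3.2 applies.

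The converse combines three known devices: the storage function of [2, 3], an increasing time weight as in [11], and a series of truncations as in, for example, [5].

*Normalization.* Let $\Sigma$ be iISS with gain $\kappa$. By [16, Proposition 7], $\beta(r,s)\le\theta(\psi(r)e^{-s})$ for some $\theta,\psi\in\mathcal K_\infty$. Put
$$\alpha_0(r)=\min\{\theta^{-1}(r/2),\rho^{-1}(r/2)\},\qquad\alpha(r)=\min_{0\le q\le r}\{\alpha_0(q)+r-q\}.$$
Then $\alpha\in\mathcal K_\infty$ is $1$-Lipschitz and $\alpha\le\alpha_0$. With $E=\int_t^{t+s}\kappa(|u|)\,d\sigma$, causality gives
$$\alpha(|\phi(t+s,t,x,u)|)\le\psi(|x|)e^{-s}+E.\tag{B.1}$$
In particular $\alpha\le\psi$.

*Building blocks.* For $n\in\mathbb N$, define
$$P_n(t,x;s,u)=(2-e^{-s})\Big(\alpha(|\phi(t+s,t,x,u)|)-\frac1n\Big)_+-3E,$$
and let $V_n(t,x)$ be the supremum of $P_n$ over $s\ge0$ and $u\in\mathcal U$. By (B.1), $P_n\le2(\psi(|x|)e^{-s}-1/n)_+-E$. Taking $s=0$ for the lower bound, we obtain
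$$(\alpha(|x|)-1/n)_+\le V_n(t,x)\le2\psi(|x|),\tag{B.2}$$
$$P_n>0\ \Longrightarrow\ e^s<n\psi(|x|)\ \text{ and }\ E<2\psi(|x|).\tag{B.3}$$

Suppose that (L) holds. By (B.3) and causality, on a ball $B_r$ the supremum defining $V_n$ can be restricted to $s\le k$ and $\|u\|_\kappa\le k$, for some $k=k(n,r)\ge r$. Hence $V_n$ is Lipschitz in $x$ on $B_r$, uniformly in $t$. Let $\Lambda_n$ be such a Lipschitz constant on $B_n$. If (L) is not assumed, put $\Lambda_n=0$.

*Dissipation.* Let $h>0$, $y=\phi(t+h,t,x,u)$ and $E_h=\int_t^{t+h}\kappa(|u|)\,d\sigma$. Consider $(s,v)$ with $P:=P_n(t+h,y;s,v)>0$. The positive part occurring in $P$ is at least $P/2$. Replacing $s$ by $s+h$ increases the weight by $e^{-s}(1-e^{-h})$. Therefore, by (B.3),
$$V_n(t,x)\ge P_n(t,x;s+h,u\sharp_{t+h}v)\ge P+\frac{1-e^{-h}}{2n\psi(|y|)}\,P-3E_h.$$
Take the supremum over $(s,v)$ and use (B.2). This gives
$$V_n(t+h,y)-V_n(t,x)\le3E_h-(1-e^{-h})\varrho_n(|y|),\qquad\varrho_n(r)=\frac{(\alpha(r)-1/n)_+}{2n\psi(r)},\tag{B.4}$$
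where $\varrho_n(0)=0$. If no pair has $P>0$, then $V_n(t+h,y)=\varrho_n(|y|)=0$ and (B.4) is trivial.

*Summation.* Put
$$c_n=\frac{2^{-n}}{3(1+\Lambda_n)},\qquad V=\sum_nc_nV_n,\qquad\varrho=\sum_nc_n\varrho_n.$$
By (B.2), $V$ has the required bounds with $\psi_1=\sum_nc_n(\alpha-1/n)_+\in\mathcal K_\infty$ and $\psi_2=\psi$. Each $\varrho_n$ is continuous and at most $1/2$, so $\varrho$ is continuous, and it is positive definite.

Since $3\sum_nc_n\le1$, (B.4) yields
$$V(t+h,y)-V(t,x)\le E_h-(1-e^{-h})\varrho(|y|).$$
Add this over a uniform partition of $[t_0,t]$ and let the mesh tend to zero. Continuity of the trajectory gives (2.3).

Finally, under (L), the terms $c_nV_n$ with $n\ge r$ have summable Lipschitz constants on $B_r$, and the finitely many other terms are Lipschitz there. ∎

## Appendix C. Proofs of Lemmas 3.4 and 3.5

*Proof of Lemma 3.4.* Suppose that $\operatorname{dur}(u)\le m_1+m_2$ and $t\ge t_0$. The function $s\mapsto\operatorname{dur}(u_{(t_0,s]})$ is continuous. So there is $s\in[t_0,t]$ with $\operatorname{dur}(u_{(t_0,s]})\le m_1$ and $\operatorname{dur}(u_{(s,t]})\le m_2$. Causality and the semigroup property give
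$$b(r,M,m_1+m_2)\le b\big(b(r,M,m_1),M,m_2\big).$$
The first assertion follows by induction.

If $|x_0|\le r$, causality shows that both trajectories in Assumption 1 remain in $B_{b(r,M,T)}$ on $[t_0,t_0+T]$. Applying the assumption with this radius proves the second assertion. ∎

*Proof of Lemma 3.5.* The trajectory remains in $B_R$, where $R=b(k,k,k^2)$. Choose $\ell\ge1$ with $\beta(R,\ell)\le1/4$. Put $\delta=\delta(R,k,\ell,1/4)$, and take an integer $N>k^3/\delta$.

Since $\int|v|\,ds\le k^3$, the integral of $|v|$ over $(t_0+i\ell,t_0+(i+1)\ell]$ is at most $\delta$ for some $0\le i<N$. On this interval, compare the trajectory with the zero-input trajectory from the same state. By (3.1), the norm of the state at the right endpoint is at most $\beta(R,\ell)+1/4\le1/2$. Take $T_k=N\ell$. ∎

## Appendix D. Proofs of Lemmas 4.1 and 5.1

*Well-posedness of (5.1).* The argument is standard; compare [13]. For bounded $g$, let $I(t)=\int_{t_0}^tS_{-1}(t-\sigma)Bg(\sigma)\,d\sigma$. On any interval $[s,s+h]$ with $s\ge t_0$ and $h\le1$, (5.2) shows that $I$ is within $\omega(h)\|g\|_\infty$ of the continuous function $S(\cdot-s)I(s)$. Since $\omega(0^+)=0$, the function $I$ is continuous.

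Let $C=\sup_{t\le1}\|S(t)\|$. Let $R\ge C|x_0|+1$ be an essential bound for $|u|$ on $[t_0,t_0+1]$, and choose $h\le1$ with $L(R)\omega(h)\le1/2$. By (F1), (F2) and (5.2), the integral equation defines a contraction of the ball of radius $R$ in $C([t_0,t_0+h],\mathcal X)$. The step $h$ depends only on $R$. Existence, uniqueness and continuation of bounded solutions follow.

*A common estimate.* In the rest of this appendix, $x(t)$ denotes the state, which is $x_t$ in the case of (4.1). Let $x$ and $z$ be trajectories with inputs $u$ and $v$, and put $g=f(\cdot,x,u)-f(\cdot,z,v)$. For $0\le t-s\le1$, both classes satisfy
$$|x(t)-z(t)|\le C|x(s)-z(s)|+N_{s,t}(g),\tag{D.1}$$
where $N_{s,t}$ is a seminorm on bounded functions on $(s,t]$ such that $N_{s,t}(g)\le\omega(d)\|g\|_\infty$ whenever $\operatorname{dur}(g)\le d$. For (5.1), $N_{s,t}$ is the left-hand side of (5.2). For (4.1), take $C=1$, $N_{s,t}(g)=\int_s^t|g|\,d\sigma$ and $\omega(d)=d$.

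Given a step $h\le1$, let $D_i$ be the maximum of $|x-z|$ on $[t_0+(i-1)h,t_0+ih]$, and let $D_0=|x(t_0)-z(t_0)|$.

*Assumption 1.* Let $x,z,u,v$ be as in that assumption. We may take $r\ge M$. Put $L=L(r)$ and
$$\chi(s)=\sup\{|f(t,\xi,\mu)-f(t,\xi,0)|:\ t\ge0,\ |\xi|\le r,\ |\mu|\le s\}.$$
By (F3), $\chi(0^+)=0$. Write
$$g=[f(\cdot,x,u)-f(\cdot,z,u)]+[f(\cdot,z,u)-f(\cdot,z,v)].$$
The first bracket is bounded by $L|x-z|$. The second vanishes on $J$, and off $J$ we have $v=0$. By Chebyshev's inequality, on $[t_0,t_0+T]$ the second bracket is bounded by $\chi(\sqrt\delta)$, except on a set of measure at most $\sqrt\delta$, where it is bounded by $2L$.

Choose $h\le1$ with $T/h\in\mathbb N$ and $L\omega(h)\le1/2$. Then (D.1) gives
$$D_i\le CD_{i-1}+\tfrac12D_i+\omega(1)\chi(\sqrt\delta)+2L\omega(\sqrt\delta)\qquad(1\le i\le T/h).$$
Since $D_0=0$ and $h$ does not depend on $\delta$, all the $D_i$ tend to zero with $\delta$, uniformly in $t_0,x_0,u$ and $J$. This proves (3.1).

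*Property (L).* Increasing a gain preserves iISS. We may therefore assume that
$$L(j+1)\,\omega\big(j/\kappa(j)\big)\le2^{-j-2}\qquad(j\in\mathbb N).$$
Let $x$ and $z$ start in $B_k$ and have the same input $u$, with $\|u\|_\kappa\le k$. By iISS they remain in $B_R$, for an integer $R\ge k$ that depends only on $k$.

On $\{|u|\le R\}$ we have $|g|\le L(R)|x-z|$. For $j\ge R$, the set $\{j<|u|\le j+1\}$ has measure at most $j/\kappa(j)$, and $|g|\le L(j+1)|x-z|$ on it. Up to a null set, only finitely many of these sets meet a given bounded interval.

Choose $h\le1$ with $L(R)\omega(h)\le1/4$. Then (D.1) gives
$$D_i\le CD_{i-1}+\Big(\frac14+\sum_{j\ge1}2^{-j-2}\Big)D_i=CD_{i-1}+\tfrac12D_i.$$
Hence $D_i\le(2C)^iD_0$, which proves (L). ∎

## Appendix E. Proof of Theorem 4.3

*Sufficiency.* For a forward complete time-invariant ODE with input values in a compact set, the states reachable from a compact set in bounded time form a bounded set [11, Proposition 5.1]. So BRS holds in both cases. By Theorem 4.2, it is enough to prove UBDBS.

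*Step 1: a frequently bounded solution with input in $L^1\cap L^\infty$ satisfies $\liminf_{t\to\infty}|x_t|=0$.* Let $|x_{t_j}|\le R$ with $t_j\to\infty$. Given $\varepsilon>0$, choose $T$ with $\beta(R,T)\le\varepsilon$. Since $\int_{t_j}^{t_j+T}|u|\,ds\to0$, BRS and Assumption 1 give $|x_{t_j+T}|\le2\varepsilon$ for large $j$.

*Step 2: a limit curve.* Suppose that UBDBS fails. Then $b(r,M,1)=\infty$ for some $M>0$ and $r\ge2$. For each $j$, take a solution counted in $b(r,M,1)$ whose norm reaches $r+j$. Restart it at the last earlier time at which its norm is at most $r$, and shift that time to $0$. This gives solutions $x^j$, inputs $u_j$ and times $s_j$ with
$$|x^j_0|\le r,\qquad\|u_j\|_\infty\le M,\qquad\operatorname{dur}(u_j)\le1,$$
such that $|x^j_t|\ge2$ on $[0,s_j]$ and $|x^j_{s_j}|\ge j$.

BRS forces $s_j\to\infty$. By BRS and (F1), the $x^j$ are uniformly bounded and uniformly Lipschitz on compact subsets of $[0,\infty)$. Along a subsequence they converge locally uniformly to some $\xi:[0,\infty)\to\mathbb R^n$, and $|\xi_t|\ge2$ for all $t\ge\tau$.

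*Step 3: case (ii).* Along a further subsequence, $u_j\to u$ weak\* in $L^\infty$, with $\|u\|_\infty\le M$ and $\int|u|\,ds\le M$. The functions $f_0(x^j_s)$ and $G(x^j_s)$ converge uniformly for $s$ in compact subsets of $[\tau,\infty)$. Passing to the limit in the integral equation shows that $\xi$ is the solution with initial time $\tau$, initial state $\xi_\tau$ and input $u$. It is frequently bounded by hypothesis, which contradicts Step 1.

*Step 4: case (i).* We use the backward approximation argument of Sontag and Wang [17], keeping track of durations. Pass to a subsequence such that $\operatorname{dur}((u_j)_{(k-1,k]})\to d_k$ for every $k\in\mathbb N$. By Fatou's lemma, $\sum_kd_k\le1$.

Let $L_k$ be a Lipschitz constant of $f(\cdot,\mu)$, for $|\mu|\le M$, on the ball of radius $2+\max_{[k-1,k]}|\xi|$. Put $r_0=1$ and $r_k=r_{k-1}/(1+2e^{L_k})$. Choose $j(k)$ such that
$$|x^{j(k)}-\xi|\le r_k\ \text{ on }[k-1,k],\qquad\operatorname{dur}\big((u_{j(k)})_{(k-1,k]}\big)\le d_k+2^{-k}.$$
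Define $u=u_{j(k)}$ on $(k-1,k]$. Then $\|u\|_\infty\le M$ and $\operatorname{dur}(u)\le2$.

Let $y$ solve the ODE with input $u$ and satisfy $|y(k)-\xi(k)|\le r_k$. Going backwards from $k$ in $[k-1,k]$, Gronwall's inequality gives $|y-x^{j(k)}|\le2r_ke^{L_k}$ as long as $y$ stays in the ball above. Hence $|y-\xi|\le r_{k-1}\le1$. So $y$ does not leave the ball, and this bound holds on all of $[k-1,k]$.

By induction, the solution $y^k$ with $y^k(k)=\xi(k)$ exists on $[0,k]$ and stays within distance $1$ of $\xi$ there. Let $q$ be an accumulation point of the values $y^k(0)$. By continuous dependence, the solution starting at $q$ with input $u$ stays within distance $1$ of $\xi$ for all time. Its norm is therefore at least $1$. It is frequently bounded by hypothesis, which contradicts Step 1.

*Necessity.* Only the frequent boundedness in (ii) needs proof. Let $u\in L^1\cap L^\infty$ and $M>\|u\|_\infty$. On each interval $I=(i/j,(i+1)/j]$, put $\nu=\int_Iu\,ds$. Let $u_j=M\nu/|\nu|$ on a subinterval of length $|\nu|/M$, and $u_j=0$ on the rest of $I$; if $\nu=0$, let $u_j=0$ on $I$.

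Then $\|u_j\|_\infty\le M$ and $\operatorname{dur}(u_j)\le\|u\|_{L^1}/M$. The primitives of the $u_j$ converge uniformly to that of $u$, so $u_j\to u$ weak\*. By iISS, the solutions with inputs $u_j$ and a fixed initial state have a common bound for all time. As in Steps 2 and 3, a subsequence converges locally uniformly to the solution with that initial state and input $u$. This solution is therefore bounded. ∎
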